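\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\GL{\mathrm{GL}}
\def\I{{\mathcal I}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\T{{\mathcal T}}
\def\LL{{\mathcal L}}
\def\covol{\mathrm{covol}}
\def\Spec{\mathrm{Spec}}
\def\Proj{\mathrm{Proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Semistable models of abelian varieties]
{Semistable models of abelian varieties over extensions
of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all large $g$, every $g$-dimensional abelian variety over a number
field has a projective regular model with reduced, strict normal
crossings fibers over an extension whose degree is Minkowski's constant
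$M(2g)$. No smaller bound is possible. The proof constructs such models
over towers of ramified quadratic and cubic extensions, of length
$O(g\log g)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for large $g$, the degree of the field extension
that is needed to give a $g$-dimensional abelian variety over a number
field a projective semistable model.

The word ``semistable'' has two meanings for an abelian variety $X$.
One says that $X$ has \emph{semistable reduction} if the identity
components of the fibers of its N\'eron model are semiabelian. This
condition can be read off from torsion points. A \emph{semistable model}
is a projective regular model whose fibers are reduced divisors with
strict normal crossings. This is the notion used for general varieties,
in arithmetic intersection theory and in the study of nearby cycles.
A semistable model forces semistable reduction. In the other direction,
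K\"unnemann \cite{Kun} showed that an abelian variety with semistable
reduction acquires a semistable model over a further finite extension.

For semistable reduction the degree of the extension is well understood.
Silverberg and Zarhin \cite{SZ} characterized the abelian varieties for
which a tame extension of degree $2$, $3$, or $4$ suffices, and in
\cite{SZinertia} they bounded the local obstruction in terms of $g$.
Philip \cite{Ph1,Ph2} proved that over number fields the best bound is
$M(2g)$, where $M(n)$ is the least common multiple of the orders of the
finite subgroups of $\GL_n(\Q)$.

K\"unnemann's further extension comes from the theorem of Knudsen,
Mumford, and Waterman on unimodular triangulations of dilated polytopes
\cite{KKMS}. One can bound its degree in terms of $g$ by starting from a
Delaunay subdivision, as Alexeev and Nakamura \cite{AN} do to obtain
models with reduced fibers. But Delaunay simplices can have volume
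exponential in $g$, and the effective form of the theorem due to Haase,
Paffenholz, Piechnik, and Santos (Theorem 4.5 of \cite{HPPS}) is doubly
exponential in the volume. The resulting bound is at least triply
exponential in $g$.

We show that for large $g$ the passage from semistable reduction to a
semistable model does not increase the optimal bound. Namely, there is an
effectively computable $g_0$ with the following property.
\emph{If $X$ is an abelian variety of dimension $g \ge g_0$ over a number
field $F$, then there is an extension $K/F$ of degree $M(2g)$ such that
$X_K$ has a semistable model over the ring of integers of $K$.}
The model is minimal, in the sense that its canonical bundle is trivial
locally on the base. By Philip's theorem, $M(2g)$ cannot be replaced by
a smaller bound.

This follows from a local result, which holds in every dimension and
over every discretely valued field. Suppose $X$ has split semistable
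reduction of toric rank $t \ge 1$, and suppose
$$2^a3^b \ \ge \ 3\cdot 108^t\, t^{3t/2}.$$
We prove that $X$ has a minimal semistable model over every finite
extension whose ramification index is divisible by $2^a3^b$. Since $a$ or
$b$ may be zero, a tame extension suffices in every residue
characteristic. We do not know the true order of growth of the local
bound, and for $g < g_0$ we obtain a global bound which we do not claim
to be optimal.

The problem is to find a periodic unimodular triangulation of a Euclidean
lattice $N$ which is convex with respect to the given quadratic form.
We first embed $N$ in a lattice $L$ that has a nearly orthogonal basis,
with index of the form $2^a3^b$. For $L$ the standard triangulation of
the cube solves the problem. We then descend from $L$ to $N$, and show
that a step of index $s = 2$ or $3$ costs only a dilation by $s$, in any
dimension. The lattices $L$ are those of Voronoi's first kind (see
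\cite{CS}). The descent is built from two classical triangulations, the
staircase triangulation of a product of simplices and the sorted
triangulation of a dilated simplex (see \cite{KKMS} and Chapter 14 of
\cite{Stu}). Related combinations of these appear in \cite{ALT}, and
reduction to indices which are powers of $2$ is used for cones in
\cite{BvT}.

The combinatorial work is done in \S\ref{lemsect}. The main theorems are
in \S\ref{mainsect}, some consequences are in \S\ref{appsect}, and
sharpness is discussed in \S\ref{exsect}.

\section{Notation and definitions}

For $n \ge 0$ and $t \ge 1$ let
$$M(n) = \prod_{p \text{ prime}}
p^{\sum_{i \ge 0} \lfloor n/(p^i(p-1)) \rfloor},
\qquad B(t) = 3\cdot 108^t\, t^{3t/2}.$$
Note that $M(m)M(n)$ divides $M(m+n)$. Let $c = 16 \cdot 9^3$ and
$$C(g) = 3\,c^g B(g) \lceil \log_2 B(g) \rceil.$$
We call a positive integer \emph{$3$-smooth} if it has the form $2^a3^b$.

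If $v$ is a discrete valuation on a field $F$, then $\O_v$ is its
valuation ring and $F_v$ is the completion. If $w$ extends $v$, then
$e(w/v)$ is the ramification index. Semistable reduction is
\emph{split} if the toric part of the special fiber is a split torus.
The dimension of this torus is the \emph{toric rank}.

\begin{defn}
Suppose $\O$ is a Dedekind domain and $X$ is an abelian variety over its
fraction field. A \emph{semistable model} of $X$ is a regular, flat,
projective $\O$-scheme $\X$ with generic fiber $X$, such that every closed
fiber is a reduced divisor with strict normal crossings (so its components
and their intersections are smooth over the residue field). It is
\emph{minimal} if $\omega_{\X/\O}$ is trivial locally on $\Spec(\O)$.
\end{defn}

Throughout, $V$ is a real vector space of dimension $t \ge 1$ with an inner
product $(\,,)$, and $Q(x) = (x,x)$. A $t$-simplex in $V$ is
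\emph{unimodular} for a lattice $L$ if its vertices form an affine
$\Z$-basis of $L$.

\begin{defn}
Suppose $P \subseteq L$ are lattices in $V$. A \emph{$Q$-triangulation of
type $(L,P)$} is a $P$-invariant triangulation $\T$ of $V$ such that
\begin{enumerate}
\item[(i)] every maximal simplex of $\T$ is unimodular for $L$, and
\item[(ii)] there is a convex function $\phi : V \to \R$ whose maximal
domains of affinity are the maximal simplices of $\T$, and for which
$\phi - Q$ is $P$-periodic.
\end{enumerate}
\end{defn}

A $Q$-triangulation of type $(L,P)$ is also of type $(L,P')$ for every
lattice $P' \subseteq P$. The notion is unchanged when $Q$ is multiplied
by a positive constant. The edges of a unimodular simplex are primitive
vectors. Hence if $P \subseteq kL$ for some integer $k \ge 2$, then no two
vertices of a simplex of $\T$ are congruent modulo $P$.

\section{Preliminaries}

Suppose $F$ is complete with respect to $v$, $X$ is an abelian variety
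over $F$ with split semistable reduction of toric rank $t \ge 1$, and
$\LL$ is a symmetric ample line bundle on $X$. Let $N$ be the cocharacter
lattice of the toric part, and let $V = N \otimes \R$. The valuation maps
the period lattice of the Raynaud uniformization isomorphically onto a
sublattice $Y \subseteq N$ of finite index, and $\LL$ determines a positive
definite rational quadratic form $Q$ on $V$.

\begin{thm}[Mumford, Faltings--Chai, K\"unnemann]
\label{mumford}
With this notation:
\begin{enumerate}
\item[(i)] the group of components of the N\'eron model of $X$ is $N/Y$;
\item[(ii)] a finite extension of ramification index $e$ leaves $N$
unchanged, replaces $Y$ by $eY$, and replaces $Q$ by $Q/e$;
\item[(iii)] suppose there is a $Q$-triangulation of type $(N,Y)$ in which
no two vertices of a simplex are congruent modulo $Y$. Then $X$ has a
semistable model over $\O_v$ whose special fiber has $[N:Y]$ geometric
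irreducible components, and on which a power of $\LL$ extends to an ample
line bundle.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) and (ii) see Expos\'e IX of \cite{SGA} and Chapters II and III of
\cite{FC}. Part (iii) is Mumford's construction \cite{Mum}, in the form
given in \S\S2--3 of \cite{Kun}, especially Theorem 3.5. The translation
is as follows. The cones over the simplices of the triangulation, placed
at height $1$ in $V \times \R$, form a smooth $Y$-admissible cone
decomposition. Its rays have primitive generators of height $1$, so the
special fiber is reduced. The conditions on the values of $\phi - Q$ on
$N/Y$ are finitely many strict linear inequalities, so these values may be
taken to be rational. A suitable multiple of $-\phi$ is then, up to a
linear function, a twisted polarization function.
\end{proof}

\begin{thm}[Minkowski, Schur]
\label{schur}
Suppose a finite group has a faithful $n$-dimensional representation in
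characteristic zero with rational traces. Then its order divides $M(n)$.
\end{thm}

\begin{proof}
See \cite{Serre}.
\end{proof}

\begin{thm}[Grothendieck]
\label{galcrit}
Suppose $X$ is an abelian variety over a field with a discrete valuation
$v$, $\I$ is an inertia group at $v$, and $\ell$ is a prime different from
the residue characteristic. Then every element of $\I$ has a characteristic
polynomial on $V_\ell(X)$ with integer coefficients, and $X$ has semistable
reduction at $v$ if and only if $\I$ acts unipotently on $V_\ell(X)$.
\end{thm}

\begin{proof}
See 3.5, 3.8, and 4.3 in Expos\'e IX of \cite{SGA}.
\end{proof}

The next result is used only to show that our bound is sharp.

\begin{thm}[Philip]
\label{philip}
For every $g \ge 1$ there are a number field $F$ and a $g$-dimensional
abelian variety over $F$ which does not have everywhere semistable
reduction over any extension of $F$ of degree less than $M(2g)$.
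\end{thm}

\begin{proof}
See \cite{Ph2}. Up to a power of $2$, this was proved in \cite{Ph1}.
\end{proof}

\section{Lemmas}
\label{lemsect}

Call a basis $f_1, \ldots, f_t$ of $V$ \emph{obtuse} if $(f_i,f_j) < 0$
whenever $i \ne j$, and $\sum_j (f_i,f_j) > 0$ for every $i$.

\begin{lem}
\label{obtuse}
Suppose a lattice $L$ has an obtuse basis. Then there is a
$Q$-triangulation of type $(L,L)$.
\end{lem}

\begin{proof}
Let $c_{ij} = -(f_i,f_j)$ and $c_i = \sum_j (f_i,f_j)$. These numbers are
positive, and
$$Q\Bigl(\sum_i x_if_i\Bigr) = \sum_i c_ix_i^2 +
\sum_{i<j} c_{ij}(x_i-x_j)^2.$$
Let $q : \R \to \R$ agree with $u^2$ on $\Z$ and be affine between
consecutive integers, and let
$$\phi = \sum_i c_i\,q(x_i) + \sum_{i<j} c_{ij}\,q(x_i-x_j).$$
Then $\phi$ is convex and $\phi - Q$ is $L$-periodic. The maximal domains
of affinity of $\phi$ are the $L$-translates of the simplices
$0 \le x_{\pi(1)} \le \cdots \le x_{\pi(t)} \le 1$, for permutations
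$\pi$. These are unimodular.
\end{proof}

\begin{lem}
\label{super}
Suppose $N$ is a lattice in $V$ and $e$ is a $3$-smooth integer with
$e \ge 108^t\,t^{3t/2}$. Then there is a lattice $L \supseteq N$ with an
obtuse basis such that $[L:N]$ divides $e$.
\end{lem}

\begin{proof}
Let $\lambda_1 \le \cdots \le \lambda_t$ be the successive minima of the
dual lattice $N^\ast$, attained at linearly independent vectors
$u_1, \ldots, u_t$. Let $V_i$ be the orthogonal complement of
$u_1, \ldots, u_{t-i}$. Choose a basis $b_1, \ldots, b_t$ of $N$ such that
$b_1, \ldots, b_i$ is a basis of $N \cap V_i$ for every $i$. Let $\beta_i$
be the distance from $b_i$ to $V_{i-1}$, and let
$\delta_i = 1/\lambda_{t-i+1}$. Then $\delta_1 \le \cdots \le \delta_t$.
The vector $u_{t-i+1}$ is orthogonal to $V_{i-1}$, and its inner product
with $b_i$ is a nonzero integer. Hence $\beta_i \ge \delta_i$. The unit
ball contains a cube of side $2/\sqrt{t}$, so Minkowski's second theorem
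gives
$$\prod_i \frac{\beta_i}{\delta_i} = \covol(N)\prod_i \lambda_i
\le t^{t/2}.$$

Let $R = 36t$ and $\rho_i = R\beta_i/\delta_i$. Then $\rho_i \ge R$ and
$\prod_i 3\rho_i \le e$. If $\rho \ge 1$, then every $3$-smooth integer
which is at least $\rho$ has a divisor in $[\rho,3\rho)$. We can therefore
choose, one after another, integers $r_i \in [\rho_i,3\rho_i)$ whose
product divides $e$. Let $h_i = \beta_i/r_i$. Then
$\delta_i/3R < h_i \le \delta_i/R$, so
\begin{equation}
\label{hratio}
h_l < 3h_i \qquad \text{whenever } l \le i.
\end{equation}

We define inductively
$$f_j = (b_j - w_j)/r_j, \qquad w_j \in \Z f_1 + \cdots + \Z f_{j-1}.$$
For any choice of the $w_j$, the vectors $f_1, \ldots, f_j$ span $V_j$,
and their Gram--Schmidt vectors $f_i^\ast$ have lengths $h_i$. Write
$$f_j = f_j^\ast - \sum_{i<j} \mu_{ij}f_i^\ast.$$
Adding $f_i$ to $w_j$ increases $\mu_{ij}$ by $1/r_j \le 1/R$, and does
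not change $\mu_{lj}$ for $l > i$. Treating $i = j-1, \ldots, 1$ in turn,
we choose $w_j$ so that
$$1/R \le \mu_{ij} \le 2/R \qquad \text{for all } i < j.$$
Let $L = \sum_j \Z f_j$. Since $b_j = r_jf_j + w_j$, we have
$N \subseteq L$ and $[L:N] = \prod_j r_j$.

If $i < j$ then
$$(f_i,f_j) = -\mu_{ij}h_i^2 + \sum_{l<i} \mu_{li}\mu_{lj}h_l^2.$$
By \eqref{hratio}, the last sum is nonnegative and less than
$36th_i^2/R^2 = h_i^2/R$. Thus
$$-2h_i^2/R \le (f_i,f_j) < 0.$$
By \eqref{hratio} again, $|(f_k,f_j)| \le 18h_k^2/R = h_k^2/2t$ for all
$j \ne k$. Since $(f_k,f_k) \ge h_k^2$, the basis is obtuse.
\end{proof}

The next lemma describes the descent on one simplex. Fix $s = 2$ or $3$,
and a finite set $\Omega \subset \R$. Suppose $\sigma$ is a finite set,
$\omega : \sigma \to \Omega$ is injective, and $\chi : \sigma \to \Z/s\Z$
is any map. We call $\omega(v)$ the \emph{label} and $\chi(v)$ the
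\emph{color} of $v$, and we order $\sigma$ by the labels.

A multiset of $s$ elements of $\sigma$ is a \emph{pure column} if its
elements all have the same color. It is a \emph{mixed column} if $s = 3$
and its elements have three different colors. In both cases the colors
sum to zero. We view a column $C$ as a vector in $\Z^\sigma$. A
\emph{decomposition} of $a \in \R_{\ge 0}^\sigma$ is an expression
$a = \sum_C \lambda_C C$ with real \emph{weights} $\lambda_C \ge 0$.

For an interval $I$ of the ordered set $\Omega$, let $n_I(C)$ be the number
of elements of $C$, counted with multiplicity, whose labels lie in $I$.
Define $W(C) \in \R^3$ by
$$W(C) = \Bigl(0,\ 0,\ \sum_I n_I(C)^2\Bigr)$$
if $C$ is pure, and by
$$W(C) = \bigl(-1,\ \omega_0+\omega_1+\omega_2,\
-\omega_0\omega_1-\omega_0\omega_2-\omega_1\omega_2\bigr)$$
if $C$ is mixed with labels $\omega_0, \omega_1, \omega_2$. The
\emph{cost} of a decomposition is $\sum_C \lambda_C W(C)$. We compare
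costs lexicographically.

\begin{lem}
\label{columns}
Every $a \in \R_{\ge 0}^\sigma$ has a unique decomposition of least cost.
Suppose further that $a \in \Z^\sigma$, that $s$ divides $\sum_v a_v$, and
that $\sum_v a_v\chi(v) = 0$. Then the weights of this decomposition are
integers.
\end{lem}

\begin{proof}
Every nonnegative vector is a nonnegative combination of the pure columns
$\{v,\ldots,v\}$. So decompositions exist, and by compactness there is one
of least cost. We will determine it.

For each color $i$, let $A_i$ be the sum of the $a_v$ with $\chi(v) = i$.
Let $F_i : [0,A_i) \to \sigma$ be the nondecreasing, right continuous step
function which takes each value $v$ of color $i$ on an interval of length
$a_v$. Let $m = \min(A_0,A_1,A_2)$ if $s = 3$, and let $m = 0$ if $s = 2$.

Minimality of the first coordinate of the cost forces the mixed columns to
have total weight $m$. Minimality of the second coordinate then forces them
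to use, in each color $i$, exactly the part of $a$ listed by $F_i$ on
$[0,m)$. The third coordinate is now minimized separately for the mixed
columns and for the pure columns of each color.

Order the mixed columns by comparing their entries color by color. Suppose
two incomparable mixed columns have positive weight. Replace equal small
amounts of them by their entrywise minimum and maximum. This preserves $a$
and the first two coordinates of the cost, and strictly lowers the third
by the rearrangement inequality. Hence the mixed columns of positive weight
form a chain. Listing this chain in increasing order, we see that the mixed
part of the decomposition is
\begin{equation}
\label{mixed}
\int_0^m \{F_0(u),F_1(u),F_2(u)\}\,du.
\end{equation}

The pure columns of color $i$ have total weight $l = (A_i-m)/s$. Suppose
$l > 0$. One possible choice for them is
\begin{equation}
\label{pure}
\int_0^l \{F_i(m+u),\,F_i(m+u+l),\,\ldots,\,F_i(m+u+(s-1)l)\}\,du.
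\end{equation}
For each $I$, the weighted mean of the integer $n_I(C)$ is the same for all
choices. Therefore $\sum \lambda_C\, n_I(C)^2$ is as small as possible
when $n_I$ takes at most two consecutive values, and is strictly larger
otherwise. The elements with labels in $I$ occupy a half-open subinterval
of $[m,A_i)$, so \eqref{pure} has this property for every $I$. It follows
that in the decomposition of least cost,
$$|n_I(C) - n_I(C')| \le 1$$
for every $I$ and all pure columns $C$, $C'$ of color $i$ and positive
weight.

Let $D(\theta)$ be the number of elements of $C$ with label at most
$\theta$, minus the corresponding number for $C'$. Any two values of $D$
differ by at most $1$, and $0$ is a value. After interchanging $C$ and
$C'$ if necessary, $D$ takes only the values $0$ and $1$. If the entries
of the two columns are written in nondecreasing order, this says that
$$c_1 \le c_1' \le c_2 \le c_2' \le \cdots \le c_s \le c_s'.$$
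So these columns form a chain, and the first and last columns interlace.
List their first entries in order, each for a time equal to its weight,
then list their second entries, and so on. The result is a nondecreasing
step function, which must be the restriction of $F_i$ to $[m,A_i)$. Hence
the pure part of color $i$ is \eqref{pure}. This proves uniqueness.

Under the further hypotheses, $A_0$ and $A_1$ are even if $s = 2$, and
$A_0 \equiv A_1 \equiv A_2 \pmod 3$ if $s = 3$. Thus $m$ and each $l$ are
integers. The functions $F_i$ jump only at integers, so the weights in
\eqref{mixed} and \eqref{pure} are integers.
\end{proof}

\begin{lem}
\label{descent}
Suppose there is a $Q$-triangulation of type $(L,P)$, where
$P \subseteq kL$ for some integer $k \ge 2$. Suppose $L'$ is a sublattice
of $L$ of index $s = 2$ or $3$. Then $sP \subseteq kL'$, and there is a
$Q$-triangulation of type $(L',sP)$.
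\end{lem}

\begin{proof}
The inclusion holds because $sL \subseteq L'$. Let $\T$ be the given
triangulation, with convex function $\phi$. Choose a bijection from $L/P$
to a set $\Omega \subset \R$, and use it to label the points of $L$. Color
them by a surjection $\chi : L \to \Z/s\Z$ with kernel $L'$. The vertices
of a simplex $\sigma$ of $\T$ have distinct labels, so Lemma \ref{columns}
applies to them. Translation by an element of $P$ preserves labels and
permutes colors, so it preserves columns and their costs.

We first replace $W = (W_1,W_2,W_3)$ by the real cost
$W_1 + \varepsilon W_2 + \varepsilon^2W_3$. Every linear relation among
the columns of $\sigma$ is a sum, without cancellation of signs, of
relations of minimal support. Hence a decomposition is the unique one of
least cost if and only if every relation of minimal support along which it
can be moved has positive cost. Up to scaling and translation by $P$ there
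are finitely many such relations. For small $\varepsilon > 0$, the sign of
the real cost of each of them is the lexicographic sign of its cost. Fix
such an $\varepsilon$. Then Lemma \ref{columns} holds for the real cost.

A point $x$ of the dilated simplex $s\sigma$ can be written uniquely as
$\sum_v a_vv$, where $v$ runs over the vertices of $\sigma$, $a_v \ge 0$,
and $\sum_v a_v = s$. In this way each column is a point of
$s\sigma \cap L'$. Let $\psi(x)$ be the least real cost of a decomposition
of $a$. Then $\psi$ is convex and piecewise affine on $s\sigma$; its graph
is the lower hull of the columns, each lifted by its cost. A decomposition
of a point on a face uses only columns on that face. So $\psi$ is a
well-defined, continuous, $sP$-periodic function on $V$.

If the columns on some face of the lower hull were affinely dependent, then
their average would have two decompositions of least cost. So the domains
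of affinity of $\psi$ in the simplices $s\sigma$ form a triangulation
$\T'$, which refines $s\T$. The weights of the decomposition of least cost
are the barycentric coordinates for $\T'$.

Let $\tau \subseteq s\sigma$ be a maximal simplex of $\T'$, with vertices
$C_0, \ldots, C_t$. Suppose
$$(x,n) = \sum_j \lambda_j\,(C_j,1) \in L' \times \Z,
\qquad \lambda_j \ge 0.$$
Let $a = \sum_j \lambda_jC_j$, viewed as a vector indexed by the vertices of
$\sigma$. Then $\sum_v a_v\,(v,1) = (x,sn)$. Since $\sigma$ is unimodular
for $L$, the $a_v$ are integers. Their sum is $sn$, and
$\sum_v a_v\chi(v) = \chi(x) = 0$. By homogeneity, the $\lambda_j$ are the
weights of the decomposition of $a$ of least cost. By Lemma \ref{columns}
they are integers. Hence the half-open parallelepiped spanned by the
$(C_j,1)$ contains no nonzero point of $L' \times \Z$, and $\tau$ is
unimodular for $L'$.

Finally, for $\eta > 0$ let
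$$\phi'(x) = s^2\phi(x/s) + \eta\,\psi(x).$$
Then $\phi' - Q$ is $sP$-periodic, and $\phi'$ is affine on each simplex
of $\T'$. It bends strictly upward across each wall of $\T'$ that meets
the interior of a maximal simplex of $s\T$, because $\psi$ does. Across
the remaining walls the first term bends strictly upward. There are
finitely many walls modulo $sP$, so for small $\eta$ the function $\phi'$
bends strictly upward across all of them. Hence $\T'$ is a
$Q$-triangulation of type $(L',sP)$.
\end{proof}

We now turn to the geometric and arithmetic lemmas.

\begin{lem}
\label{minimal}
The model $\X$ in Theorem \ref{mumford}(iii) is minimal.
\end{lem}

\begin{proof}
Let $\alpha$ generate the invariant forms of top degree on the N\'eron
model $\mathcal N$. We show that $\alpha$ generates the canonical bundle
of $\X$, and for this we may pass to the strict henselization. The identity
map of $X$ extends to a morphism from the smooth locus $\mathcal U$ of $\X$
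to $\mathcal N$. Since $\X$ is regular and proper, every section of
$\mathcal N$ comes from a section of $\mathcal U$. Reductions of sections
are dense in the special fiber of $\mathcal N$, so each of its components
is dominated by a component of the special fiber of $\mathcal U$. Both
fibers have $[N:Y]$ components. Hence the birational morphism
$\mathcal U \to \mathcal N$ is an isomorphism at the generic point of every
component of the special fiber. Thus $\alpha$ has no zero or pole in
codimension one on the regular scheme $\X$.
\end{proof}

\begin{lem}
\label{glue}
Suppose $\O$ is a Dedekind domain, $X$ is an abelian variety over its
fraction field, and $\LL$ is an ample line bundle on $X$. Suppose that over
the completion of $\O$ at each prime of bad reduction, $X$ has a minimal
semistable model on which a power of $\LL$ extends to an ample line bundle.
Then $X$ has a minimal semistable model over $\O$.
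\end{lem}

\begin{proof}
This is standard (compare \S4 of \cite{Kun}). Over the open set $U$ of good
reduction, take the abelian scheme which extends $X$. Passing to powers, we
may assume that this scheme and the finitely many local models carry ample
extensions of the same bundle $\LL^k$. For each $n \ge 0$, their modules of
sections determine an $\O$-lattice $R_n$ in $H^0(X,\LL^{kn})$. The graded
ring $\bigoplus_n R_n$ becomes the section ring of the given model over $U$
and over each completion. These base changes together are faithfully flat.
So the ring is finitely generated, and $\Proj(\bigoplus_n R_n)$ has the
required properties.
\end{proof}

\begin{lem}
\label{localdeg}
Suppose $F$ is a finite extension of $\Q_p$ and $X$ is a $g$-dimensional
abelian variety over $F$. Then $X$ has split semistable reduction over an
extension of $F$ whose degree divides $M(2g)$ and is at most $c^g$.
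\end{lem}

\begin{proof}
Take a finite Galois extension over which $X$ has split semistable
reduction, say of toric rank $t$. The absolute Galois group of $F$ acts on
the character lattice of the torus through a finite group
$\Gamma \subset \GL_t(\Z)$. Let $F_1$ be the extension cut out by $\Gamma$.

For $\ell \ne p$, the space $V_\ell(X)$ has a Galois-stable filtration with
graded pieces of dimensions $t$, $2g-2t$, and $t$ (Expos\'e IX of
\cite{SGA}). The inertia group of $F_1$ acts trivially on the outer pieces,
and acts on the middle piece through a finite group $\Phi$. Let $\I_0$ be
the kernel of its map to $\Phi$. The closed subgroup generated by $\I_0$
and a lift of Frobenius has index $\#\Phi$ in the absolute Galois group of
$F_1$. By Theorem \ref{galcrit}, $X$ has semistable reduction over its
fixed field $F_2$, and the reduction is split since $F_1 \subseteq F_2$.

By Theorems \ref{schur} and \ref{galcrit}, $[F_2:F] = \#\Gamma\,\#\Phi$
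divides $M(t)M(2g-2t)$, and hence divides $M(2g)$. The $p$-part of $M(2g)$
is at most $p^{2gp/(p-1)^2} \le 16^g$. Modulo wild inertia, $\Phi$ is
cyclic and $\Gamma$ is an extension of one cyclic group by another. Each of
these three cyclic groups has order at most that of some element of
$\Gamma$ or $\Phi$. The order of such an element is the least common
multiple of integers $n_i$ with $\sum_i \varphi(n_i) \le 2g$. Since
$n \le 3^{\varphi(n)}$ for every $n$, this order is at most $9^g$. Thus
$[F_2:F] \le 16^g\,9^{3g} = c^g$.
\end{proof}

\begin{lem}
\label{coins}
Suppose $B \ge 2$ is a real number. Then every integer
$n \ge 3B\lceil \log_2 B \rceil$ is a sum of $3$-smooth integers, each of
which is at least $B$.
\end{lem}

\begin{proof}
Let $k = \lceil \log_2 B \rceil$. For $0 \le i < k$ choose $b_i \ge 0$ so
that $e_i = 2^i3^{b_i}$ lies in $[B,3B)$. Since $e_i$ is exactly divisible
by $2^i$, the sums of the subsets of $\{e_0, \ldots, e_{k-1}\}$ represent
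all the classes modulo $2^k$. These sums are less than $3Bk$. So $n$ is
one of them plus a nonnegative multiple of $2^k$, and $2^k \ge B$.
\end{proof}

\section{Semistable models}
\label{mainsect}

\begin{thm}
\label{triang}
Suppose $N$ is a lattice in $V$ and $e \ge B(t)$ is $3$-smooth. Then there
is a $Q$-triangulation of type $(N,eN)$.
\end{thm}

\begin{proof}
Choose $k \in \{2,3\}$ dividing $e$. Apply Lemma \ref{super} to $e/k$ to
obtain a lattice $L \supseteq N$ with an obtuse basis, such that
$n = [L:N]$ divides $e/k$. By Lemma \ref{obtuse} there is a
$Q$-triangulation of type $(L,kL)$. Since $n$ is $3$-smooth, there is a
chain of lattices from $L$ down to $N$ in which each has index $2$ or $3$
in the one before. Applying Lemma \ref{descent} at each step, we obtain a
$Q$-triangulation of type $(N,nkL)$. Finally, $eN \subseteq nkL$.
\end{proof}

\begin{thm}
\label{local}
Suppose $v$ is a discrete valuation on a field $F$, and $X$ is an abelian
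variety over $F$ with split semistable reduction of toric rank $t \ge 1$ at
$v$. Suppose $K/F$ is a finite extension, $w$ is an extension of $v$ to
$K$, and $e(w/v)$ is divisible by a $3$-smooth integer $e \ge B(t)$. Then
$X_K$ has a minimal semistable model over $\O_w$. The model can be chosen
so that a power of any given symmetric ample line bundle on $X$ extends to
an ample line bundle on it.
\end{thm}

\begin{proof}
By Lemma \ref{glue} and its proof, we may assume that $F$ and $K$ are
complete. Let $N$, $Y$, and $Q$ be the data attached to $X$ and the given
line bundle. By Theorem \ref{mumford}(ii), the period lattice over $K$ is
$Y' = e(w/v)Y$, which lies in $eN$. By Theorem \ref{triang} there is a
$Q$-triangulation of type $(N,Y')$. Since $e \ge 2$, no two vertices of a
simplex are congruent modulo $Y'$. Now apply Theorem \ref{mumford}(iii)
and Lemma \ref{minimal}.
\end{proof}

\begin{thm}
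\label{global}
Suppose $X$ is an abelian variety of dimension $g \ge 1$ over a number
field $F$. Suppose $n$ is a multiple of $M(2g)$ and $n \ge C(g)$. Then
there is an extension $K/F$ of degree $n$ such that $X_K$ has a minimal
semistable model over the ring of integers of $K$.

There is an effectively computable absolute constant $g_0$ such that one
can take $n = M(2g)$ whenever $g \ge g_0$.
\end{thm}

\begin{proof}
Fix a symmetric ample line bundle on $X$. Let $v$ be a place of bad
reduction. By Lemma \ref{localdeg}, $X$ has split semistable reduction over
an extension $F_v'$ of $F_v$ whose degree $n_v$ divides $n$ and is at most
$c^g$. Then
$$n/n_v \ge 3B(g)\lceil \log_2 B(g) \rceil.$$
By Lemma \ref{coins} we can write $n/n_v = \sum_i e_i$, where each $e_i$ is
$3$-smooth and at least $B(g)$. Let $K_{v,i}$ be obtained from $F_v'$ by
adjoining an $e_i$-th root of a uniformizer. Over $K_{v,i}$, either $X$ has
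good reduction or Theorem \ref{local} applies. The algebra
$\prod_i K_{v,i}$ is \'etale of degree $n$ over $F_v$.

Write each of these finitely many algebras as $F_v[T]/(P_v)$ with $P_v$
monic of degree $n$. At one further finite place $v$, choose an irreducible
monic $P_v$ of degree $n$. By weak approximation and Krasner's lemma, there
is a monic $P \in F[T]$ such that $F_v[T]/(P) \cong F_v[T]/(P_v)$ at all
these places. Then $K = F[T]/(P)$ is a field of degree $n$ over $F$, and
its completions above the places of bad reduction are the $K_{v,i}$.
Lemma \ref{glue} gives the model.

The group of signed permutation matrices shows that
$$M(2g) \ge 2^{2g}(2g)! \ge g^{2g},$$
while $\log C(g) = \frac{3}{2}g\log g + O(g)$. Hence $M(2g) \ge C(g)$ for
all large $g$.
\end{proof}

\begin{rem}
Both cases of Lemma \ref{descent} are needed for the last assertion.
The powers of $2$ and $3$ in $M(2g)$ are only exponential in $g$, so for
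large $g$ none of the integers $e_i$ divides $M(2g)$. The use of two primes
lets us add up different ramification indices to reach this degree exactly.
\end{rem}

\section{Applications and refinements}
\label{appsect}

Let $D(g)$ be the least integer such that every $g$-dimensional abelian
variety over a number field has a semistable model over the ring of
integers of some extension of degree at most $D(g)$.

\begin{cor}
\label{exact}
For every $g \ge 1$ we have $M(2g) \le D(g) < M(2g) + C(g)$. If
$g \ge g_0$, then $D(g) = M(2g)$. The same holds if the models are required
to be minimal.
\end{cor}

\begin{proof}
For the upper bounds, apply Theorem \ref{global} with the least multiple of
$M(2g)$ which is at least $C(g)$. If $X$ has a semistable model, then
inertia acts unipotently on its $\ell$-adic cohomology (see \cite{RZ}), so
$X$ has semistable reduction by Theorem \ref{galcrit}. The lower bound now
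follows from Theorem \ref{philip}.
\end{proof}

At a single place, a smaller degree suffices.

\begin{cor}
Suppose $X$ is a $g$-dimensional abelian variety over a finite extension of
$\Q_p$. Then $X$ has a minimal semistable model over an extension of degree
less than $2c^gB(g)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{localdeg}, and then apply Theorem \ref{local} with the
power of $2$ in $[B(g),2B(g))$.
\end{proof}

The torsion criteria of \cite{SZ} now yield semistable models over explicit
tame extensions. As in \cite{SZ}, let $R(2) = 4$, $R(3) = 3$, $R(4) = 2$,
and $R(n) = 1$ for $n \ge 5$.

\begin{cor}
Suppose $F$ is henselian for a discrete valuation with separably closed
residue field of characteristic $p \ge 0$, $X$ is a $g$-dimensional abelian
variety over $F$, and $n \ge 2$ is not divisible by $p$. Suppose there is a
subgroup $S$ of the $n$-torsion of $X$ such that the points of $S$, and of
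its annihilator under the Weil pairing, are all defined over $F$. Let
$\ell \in \{2,3\}$ be different from $p$, and suppose $\ell^k \ge B(g)$.
Then $X$ has a minimal semistable model over the tame extension of $F$ of
degree $R(n)\ell^k$.
\end{cor}

\begin{proof}
By Theorem 5.2 of \cite{SZ}, $X$ has semistable reduction over the tame
extension of degree $R(n)$. The reduction is split because the residue
field is separably closed. If it is not good, apply Theorem \ref{local}
with $e = \ell^k$.
\end{proof}

\section{Examples}
\label{exsect}

The abelian varieties of Theorem \ref{philip} show that Theorem
\ref{global} is sharp for $g \ge g_0$. The following examples concern the
dilations in Theorem \ref{triang} and Lemma \ref{descent}.

\begin{ex}
One cannot take $e = 1$ in Theorem \ref{triang}. If $\phi - Q$ is
$N$-periodic then it is constant on $N$, so a $Q$-triangulation of type
$(N,N)$ must be the Delaunay subdivision. For the root lattice $E_8$, this
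subdivision contains regular simplices whose edges generate a sublattice
$A_8$ of index $3$. These simplices remain Delaunay cells for all nearby
quadratic forms. So there is a nonempty open set of forms on $\Z^8$ which
have no $Q$-triangulation of type $(\Z^8,\Z^8)$.
\end{ex}

\begin{ex}
The mixed columns in Lemma \ref{columns} cannot be omitted. Let $\sigma$ be
the triangle with vertices $(0,0)$, $(1,0)$, and $(0,1)$, and let
$$L' = \{(x,y) \in \Z^2 : x \equiv y \!\!\pmod 3\}.$$
The three vertices have different colors. The pure columns are the vertices
of $3\sigma$, which has normalized area $3$ for $L'$. The only mixed column
is $(1,1)$, and it divides $3\sigma$ into three unimodular triangles.
Neither $\sigma$ nor $2\sigma$ has all its vertices in $L'$, so no smaller
dilation of $\sigma$ can be triangulated in $L'$.
\end{ex}

\end{document}
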